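\documentclass[reqno]{amsart}
\usepackage{amssymb}
\title{Stable manifolds of holomorphic diffeomorphisms from one fixed point equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\nm}[1]{\Vert #1\Vert}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\addtocounter{section}{-1}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\section{Introduction}

Throughout, $f$ is a holomorphic automorphism of a complex manifold $M$
carrying a complete Riemannian metric. A point $p$ with bounded orbit has a
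\emph{stable manifold} and a \emph{stable space},
\begin{align*}
 W^s_p&:=\Bigl\{x\in M\ \Big|\ \limsup_{N\to\infty}\tfrac1N\log\dist(f^Nx,f^Np)<0\Bigr\},\\
 E^s_p&:=\Bigl\{v\in TM_p\ \Big|\ \limsup_{N\to\infty}\tfrac1N\log|df^Nv|<0\Bigr\}.
\end{align*}
Bedford asked which complex manifolds arise as $W^s_p$. Jonsson and
Varolin~\cite{jv} answered this for all $p$ in the set $\cK(f)$ of Oseledec
points, recalled in Section~\ref{lyap}. This is an invariant Borel set of
\emph{total measure}: every compactly supported invariant probability measure
gives it mass one. The purpose of this note is to give a short proof of their
results.

\begin{mthm}[\cite{jv}]\label{main}
 If $p\in\cK(f)$, then $W^s_p$ is an injectively immersed complex submanifold
 of $M$ biholomorphic to $\C^k$, where $k=\dim E^s_p$.
\end{mthm}

Theorem~\ref{main} is contained in a statement about the dynamics on all the
stable manifolds at once. Put
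$$\cw^s:=\{(p,x)\ |\ p\in\cK(f),\ x\in W^s_p\}\subset M\times M,\qquad
 E^s:=\bigcup_{p\in\cK(f)}E^s_p\subset TM,$$
and let $f$ act on $\cw^s$ by $(p,x)\mapsto(fp,fx)$.

\begin{mthm}[\cite{jv}]\label{conj}
 There are a Borel isomorphism $\Psi:\cw^s\to E^s$ and a Borel bundle
 automorphism $P$ of $E^s$ such that the following hold for all $p\in\cK(f)$.
 \begin{enumerate}
 \item The map $P_p:E^s_p\to E^s_{fp}$ is a polynomial automorphism.
 \item The iterates $P^N_p$ tend to $0$ locally uniformly on $E^s_p$.
 \item The map $\Psi_p:W^s_p\to E^s_p$ is biholomorphic, $\Psi_p(p)=0$, and
   $(d\Psi_p)_p=\id$.
 \item $\Psi_{fp}\circ f=P_p\circ\Psi_p$ on $W^s_p$.
 \end{enumerate}
\end{mthm}

\begin{remark*}
 The Borel structures meant here are those inherited from $M\times M$ and $TM$.
 In~\cite{jv} both bundles are topologized as disjoint unions of their fibers.
 For that topology (3) makes $\Psi$ a homeomorphism, so it is measurable in that
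 sense too. The degree of $P_p$ and the slow variation of $\Psi$ are discussed
 at the end.
\end{remark*}

For a fixed point, these theorems go back to Sternberg~\cite{st} and
Rosay--Rudin~\cite{rr}, and the non-stationary theory of normal forms goes back
to Guysinsky and Katok~\cite{gk}. Berteloot, Dupont and Molino~\cite{bdm}
simplified the local part of~\cite{jv}. Abate, Abbondandolo and
Majer~\cite{aam} gave a more general criterion for a stable manifold to be
$\C^k$, and Kalinin and Sadovskaya~\cite{ks} treated the smooth case. In these
works the stable manifolds come from a separate theorem, the conjugacy equation
is solved one degree at a time, and convergence is a further step. The uniformly
hyperbolic form of Bedford's problem, which we do not consider, was solved by
Bera and Verma~\cite{bv}.

The closest argument to ours is that of Tsujii~\cite[\S5.2]{ts}, which
concerns $C^\infty$ maps along one forward orbit. It already replaces induction
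on the degree by three steps that we also take: make the nonlinearity small by
scaling, split off finitely many Taylor terms, and use contraction on the rest.
There the stable manifold theorem is applied first, and the coordinates are
limits of finite backward recursions, each step of which is solved by the
implicit function theorem in a group of polynomial maps.

We look for $\Psi^{-1}$ instead of $\Psi$, as a map into the ambient manifold.
The conjugacy equation then becomes the explicit fixed point
equation~\eqref{fix}, and one use of the contraction principle yields the local
stable manifolds, their coordinates and the polynomials $P_p$ together, with
Borel dependence on $p$. A weighted dilation shows that $P$ contracts globally.
We need no formal power series solution and no group of normal forms, and
Pesin's stable manifold theorem~\cite{pesin} is reproved for $f$ rather than
assumed. The only dynamical result we quote is Oseledec's theorem.

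Solving for a parametrization is the method of Cabr\'e, Fontich and de la
Llave~\cite{cfl}. For center manifolds of fixed points, van den Berg, Hetebrij
and Rink~\cite{bhr} obtain the parametrization and the reduced map from a single
contraction. Scaling followed by a Banach space argument is Meyer's
approach~\cite{meyer} to Poincar\'e's theorem. The norms of Section~\ref{lyap}
are the usual ones of Pesin theory~\cite{bp}, and the last estimate of
Section~\ref{pf} is Perron's.

Section~\ref{lyap} sets up charts and norms, Section~\ref{loc} solves the fixed
point equation, and Section~\ref{pf} deduces the two theorems.

\section{Lyapunov data and adapted norms}\label{lyap}

Only relatively compact orbits occur, so the choice of metric is immaterial and
we take it to be Hermitian. We write $A:=df$. We use Oseledec's theorem in the
following standard form; see~\cite{oseledec,bp}.

\begin{thm}\label{ose}
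 There is an invariant Borel set $\cK(f)$ of total measure, consisting of points
 with bounded orbit, with the following property. Over $\cK(f)$ there are an
 $A$-invariant splitting $TM_p=E^1_p\oplus\dots\oplus E^r_p$ into complex
 subspaces, with projections $\pi_j$, and $f$-invariant exponents
 $\lambda_1<\dots<\lambda_r$, all depending on $p$ in a Borel way. For every
 $p\in\cK(f)$ and $\delta>0$ there is a constant $C$ such that
 \begin{equation}\label{reg}
  |A^N\pi_jv|\le Ce^{\lambda_jN+\delta(|N|+|m|)}|v|
  \qquad\text{for all $j$, all $m,N\in\Z$ and all $v\in TM_{f^mp}$.}
 \end{equation}
\end{thm}

Inequality~\eqref{reg} combines the growth estimate and the slow variation of
the splitting that hold at Oseledec points in~\cite[\S\S3--4]{jv}. If
$\lambda_1,\dots,\lambda_l$ are the negative exponents, then
$E^s_p=E^1_p\oplus\dots\oplus E^l_p$. We put $\pi^s:=\pi_1+\dots+\pi_l$ and
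$\pi^{cu}:=\id-\pi^s$. A positive function $G$ on an invariant set is
\emph{tempered} if $\sup_{m\in\Z}e^{-\delta|m|}G(f^mp)<\infty$ for all $p$ and
all $\delta>0$.

\subsection*{Low and high pairs}
A \emph{pair} is $(j,\alpha)$ with $1\le j\le r$, $\alpha\in\N^l$ and
$|\alpha|\ge2$. Write $\alpha\cdot\lambda:=\sum_{i\le l}\alpha_i\lambda_i$.
Call the pair \emph{low} if $\alpha\cdot\lambda\ge\lambda_j$ and \emph{high}
otherwise. A low pair satisfies
\begin{equation}\label{low}
 j\le l,\qquad |\alpha|\le\lambda_1/\lambda_l,\qquad
 \alpha_1=\dots=\alpha_j=0.
\end{equation}
The last property holds because $\alpha_i>0$ implies
$\alpha\cdot\lambda<\lambda_i$. The quotient
$(\lambda_j-\alpha\cdot\lambda)/(|\alpha|+1)$ is positive for high pairs, and its
lower limit as $|\alpha|\to\infty$ is at least $|\lambda_l|$. So for all small
$\epsilon>0$,
\begin{equation}\label{gap}
 \lambda_i\le-3\epsilon\ \text{ for $i\le l$},\qquad
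 \alpha\cdot\lambda-\lambda_j\le-2\epsilon(|\alpha|+1)\ \text{ for all high pairs}.
\end{equation}

Exhaust $M$ by compact sets $M_\nu$. Let $\nu(p)$ be the least $\nu\ge1$ such
that $M_\nu$ contains the orbit of $p$ and~\eqref{gap} holds with
$\epsilon=1/\nu$. Fixing $\nu$, $r$, $l$ and the finite set of low pairs divides
$\cK(f)$ into countably many invariant Borel sets, and it suffices to prove the
theorems over each of them. \emph{From now on $X$ is one of these sets,
$\epsilon:=1/\nu$, and $\theta:=e^{-\epsilon}$.} Since $X$ is relatively compact,
the exponents are bounded on $X$.

\subsection*{Charts and norms}
Cover $\overline X$ by finitely many compact sets, each inside a holomorphic
chart. For $p\in X$ let $\varphi$ be the chart of the first of these sets that
contains $p$, and put
$$\chi_p(v):=\varphi^{-1}\bigl(\varphi(p)+d\varphi_p\,v\bigr),\qquad
 F_p:=\chi_{fp}^{-1}\circ f\circ\chi_p,\qquad g_p:=F_p-A .$$
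These maps are Borel in $p$, and $\chi_p(0)=p$, $(d\chi_p)_0=\id$. On a ball of
fixed radius in $TM_p$, the map $\chi_p$ is a uniformly bi-Lipschitz holomorphic
embedding whose image contains a ball of fixed radius about $p$. On a smaller
ball of fixed radius, $F_p$ is defined and $|g_p(v)|\le C_0|v|^2$, with $C_0$
independent of $p$.

\begin{lem}\label{norms}
 For each $\eta>0$ there is a Borel family of norms $\nm\cdot$ on the spaces
 $TM_p$, $p\in X$, such that:
 \begin{itemize}
 \item[(a)] $\nm v=\max_j\nm{\pi_jv}$, and $|v|\le\nm v\le G(p)|v|$ for a
   tempered Borel function $G$;
 \item[(b)] $e^{\lambda_j-\epsilon}\nm v\le\nm{Av}\le e^{\lambda_j+\epsilon}\nm v$
   for $v\in E^j_p$;
 \item[(c)] for $\nm v<3$, $F_p(v)$ is defined and $\nm{g_p(v)}\le\eta\nm v^2$.
 \end{itemize}
\end{lem}

\begin{proof}
 Let $|v|^*:=\max_j\sup_{N\in\Z}e^{-\lambda_jN-\epsilon|N|/2}|A^N\pi_jv|$. Then
 $|v|\le r|v|^*$, and a shift of $N$ shows that $|\cdot|^*$ satisfies (b) with
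 $\epsilon/2$ in place of $\epsilon$. By~\eqref{reg}, the least $G_0(p)\ge1$ with
 $|\cdot|^*\le G_0(p)|\cdot|$ on $TM_p$ is tempered. Hence so is
 $$R(p):=\sup_{m\in\Z}e^{-\epsilon|m|/2}G_0(f^mp)\ge G_0(p),$$
 and $e^{-\epsilon/2}\le R(fp)/R(p)\le e^{\epsilon/2}$. Put
 $\nm v:=\kappa R(p)|v|^*$, where $\kappa\ge r$ is a constant. Then (a) and (b)
 hold, and $|v|\le r\nm v/(\kappa R(p))$. For large $\kappa$ this gives (c), since
 $$\nm{g_p(v)}\le\kappa R(fp)^2C_0|v|^2\le\kappa^{-1}C_0r^2e^{\epsilon}\nm v^2.
 \qedhere$$
\end{proof}

Note that $\nm{A|E^s}\le\theta^2$ by~\eqref{gap}, and that $\nm{A^{-1}}$ is
bounded on $X$ independently of $\eta$.

\section{Local analytic parametrization}\label{loc}

Let $B_p:=\{v\in E^s_p\ |\ \nm v<1\}$. Let $\cH$ be the Banach space of families
$u=(u_p)_{p\in X}$ of holomorphic maps $u_p:B_p\to TM_p$, Borel in $(p,v)$, with
$u_p(0)=0$, $(du_p)_0=0$ and $\nm u:=\sup_{p,v}\nm{u_p(v)}<\infty$.

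For $c\in\C^l$ and $v\in E^s_p$ put $c\cdot v:=\sum_ic_i\pi_iv$. We say that $u$
has \emph{type} $(j,\alpha)$ if it takes values in $E^j$ and
$u(c\cdot v)=c^\alpha u(v)$. It is then a homogeneous polynomial of degree
$|\alpha|$ on each fiber. Grouping Taylor terms writes every $u\in\cH$ as a
pointwise convergent sum $\sum u_{j,\alpha}$ over all pairs, where
$$u_{j,\alpha}(v):=\int_{|c_1|=\dots=|c_l|=1}c^{-\alpha}\,\pi_ju(c\cdot v)\,dc$$
has type $(j,\alpha)$. Here $dc$ is normalized Haar measure. The torus preserves
$B_p$, so $\nm{u_{j,\alpha}}\le\nm u$.

\begin{thm}\label{local}
 If $\eta$ is small enough, there are $h,q\in\cH$ such that:
 \begin{itemize}
 \item[(a)] $\nm h\le1/8$;
 \item[(b)] $q=\sum q_{j,\alpha}$ involves only low pairs, and
   $\sum\nm{q_{j,\alpha}}\le\theta^{-1}-1$;
 \item[(c)] the maps $H_p:=\id+h_p$ and $P_p:=A\circ(\id-q_p)$ satisfy
   $F_p\circ H_p=H_{fp}\circ P_p$ on $B_p$.
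 \end{itemize}
\end{thm}

By (b) and~\eqref{low}, $q$ takes values in $E^s$ and
$P_p(B_p)\subset\theta B_{fp}$, so (c) makes sense. We shall use Cauchy's estimate
in this form: a holomorphic map bounded by $m$ on a ball of radius $b$ is
$m/(b-a)$-Lipschitz on the concentric ball of radius $a<b$.

\begin{proof}[Proof of Theorem~\ref{local}]
 In this proof $C$ denotes constants that depend on $X$ but not on $\eta$. Define
 bounded operators on $\cH$ by
 $$\Pi u:=\sum_{(j,\alpha)\text{ low}}u_{j,\alpha},\qquad
  (Su)_p:=A^{-1}\circ u_{fp}\circ A .$$
 We have $\nm\Pi\le C$, and $S$ preserves types. We seek $q$ and $h$ as the low
 and high parts of a single unknown $u\in\cH$:
 $$q=\Pi u,\qquad h=(I-\Pi)u.$$
 Substitute $F=A+g$ in (c), cancel the linear terms and apply $A^{-1}$. The result
 is
 \begin{equation}\label{fix}
  u=(Sh)\circ(\id-q)-A^{-1}g\circ(\id+h).
 \end{equation}
 With $L:=S(I-\Pi)$, so that $Lu=Sh$, this reads $(I-L)u=\cN(u)$, where
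 $$\cN(u):=(Sh)\circ(\id-q)-Sh-A^{-1}g\circ(\id+h).$$

 First, $I-L$ is invertible. If $v\in B_p$, then $Av=c\cdot v'$ with
 $c_i=e^{\lambda_i+\epsilon}$ and $v'\in B_{fp}$. So if $w\in\cH$ has high type
 $(j,\alpha)$, then Lemma~\ref{norms}(b) and~\eqref{gap} give
 $$\nm{Sw}\le e^{\alpha\cdot\lambda-\lambda_j+\epsilon(|\alpha|+1)}\nm w
  \le\theta^{|\alpha|+1}\nm w.$$
 For $n\ge1$ we have $L^nu=\sum_{\text{high}}S^nu_{j,\alpha}$, and therefore
 $$\nm{L^n}\le\sum_{j,\alpha}\theta^{n(|\alpha|+1)}\le r(1-\theta)^{-l}\theta^n.$$
 Thus $(I-L)^{-1}=\sum_{n\ge0}L^n$ exists and has norm at most $C$.

 Second, $\cN$ has small Lipschitz constant near $0$. Take $\rho>0$ so small that
 (a) and (b) hold whenever $\nm u\le\rho$. For such $u$, the map $\id-q$ sends
 $B_p$ into $\theta^{-1}B_p$, and $\id+h$ sends $B_p$ into $\{\nm v<2\}$. Since
 $\nm{A|E^s}\le\theta^2$, for any $w\in\cH$ the map $(Sw)_p$ is holomorphic and
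 bounded by $C\nm w$ on the larger ball $\theta^{-2}B_p$. By Cauchy's estimate it
 is $C\nm w$-Lipschitz on $\theta^{-1}B_p$. In the same way $g_p$ is
 $C\eta$-Lipschitz on $\{\nm v<2\}$. In particular $\cN(u)\in\cH$. If also
 $\nm{u'}\le\rho$, with parts $q'$ and $h'$, then
 \begin{align*}
  \cN(u)-\cN(u')={}&\bigl[S(h-h')\circ(\id-q)-S(h-h')\bigr]\\
  &+\bigl[(Sh')\circ(\id-q)-(Sh')\circ(\id-q')\bigr]\\
  &-A^{-1}\bigl[g\circ(\id+h)-g\circ(\id+h')\bigr].
 \end{align*}
 The three lines are bounded by $C\nm{h-h'}\nm q$, $C\nm{h'}\nm{q-q'}$ and
 $C\eta\nm{h-h'}$. Hence
 $$\nm{\cN(u)-\cN(u')}\le C(\rho+\eta)\nm{u-u'},\qquad\nm{\cN(0)}\le C\eta .$$

 Choose first $\rho$ and then $\eta$ so small that $(I-L)^{-1}\cN$ is
 $\frac12$-Lipschitz on the ball $\nm u\le\rho$ and has norm at most $\rho/2$ at
 $u=0$. It is then a contraction of this ball, and its fixed point
 solves~\eqref{fix}.
\end{proof}

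By (a), $h_p$ is $\frac14$-Lipschitz on $\frac12B_p$. So $\pi^sH_p$ is
biholomorphic from $\frac12B_p$ onto its image, and $H_p$ embeds $\frac12B_p$ in
$TM_p$. For $w\in\frac14B_p$, the map $v\mapsto w-\pi^sh_p(v)$ is a contraction of
the ball $\nm v\le2\nm w$. Therefore
\begin{equation}\label{inv}
 (\pi^sH_p)^{-1}\text{ is defined on }\tfrac14B_p,\quad\text{and}\quad
 \nm{(\pi^sH_p)^{-1}w}\le2\nm w\text{ there.}
\end{equation}

\section{Proof of Theorems~\ref{main} and~\ref{conj}}\label{pf}

Let $H$ and $P$ be given by Theorem~\ref{local}. We omit base points when they are
clear.

\subsection*{The polynomial maps}
By~\eqref{low}, $\pi_jq(v)$ depends only on $\pi_{j+1}v,\dots,\pi_lv$. So $\id-q$
is triangular with the identity on the diagonal, and $P_p$ is a polynomial
automorphism. This is (1).

For $0<t\le1$ let $D_t$ multiply $E^i$ by $t^{-\lambda_i}$, $i\le l$. This dilation
commutes with $A$, and
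$$D_t\circ q\circ D_t^{-1}
 =\sum_{(j,\alpha)\text{ low}}t^{\alpha\cdot\lambda-\lambda_j}q_{j,\alpha}.$$
All the coefficients in this sum are at most $1$. So Theorem~\ref{local}(b) gives,
for every $t\in(0,1]$,
\begin{equation}\label{contr}
 \nm{D_tPD_t^{-1}v}\le\theta^2\bigl(\nm v+(\theta^{-1}-1)\nm v\bigr)=\theta\nm v,
 \qquad v\in B_p.
\end{equation}
A compact set $J\subset E^s_p$ satisfies $D_tJ\subset B_p$ for some $t$.
Iterating~\eqref{contr}, we get $|P^Nv|\le\nm{P^Nv}\le t^{\lambda_1}\theta^N$ for
$v\in J$. This is (2).

\subsection*{The global parametrization}
Define $\Phi_p:E^s_p\to M$ by
$$\Phi_p(v):=f^{-N}\circ\chi_{f^Np}\circ H_{f^Np}\circ P^N_p(v),$$
where $N\ge0$ is any integer with $\nm{P^Nv}<\frac12$. By Theorem~\ref{local}(c)
and the case $t=1$ of~\eqref{contr}, the value does not depend on $N$. On a compact
set one $N$ suffices, and each factor is an injective holomorphic immersion, so
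$\Phi_p$ is one too. The definition also gives
$$\Phi_p(0)=p,\qquad(d\Phi_p)_0=\id,\qquad f\circ\Phi_p=\Phi_{fp}\circ P_p .$$
Since $\dist(f^N\Phi_p(v),f^Np)=O(\nm{P^Nv})=O(\theta^N)$, the image of $\Phi_p$
lies in $W^s_p$.

\subsection*{Surjectivity}
Let $x\in W^s_p$. Choose $\gamma\in(0,\epsilon]$ and $N_0$ with
\begin{equation}\label{rate}
 \dist(f^Nx,f^Np)\le e^{-2\gamma N}\qquad\text{for }N\ge N_0.
\end{equation}
Below, $n$ is a large integer and $C$ denotes constants independent of $n$. As $G$
is tempered, $x_N:=\chi_{f^Np}^{-1}(f^Nx)$ is defined and satisfies
$\nm{x_N}\le e^{-\gamma N}<\frac14$ for all $N\ge n$. Using~\eqref{inv}, put
$$v:=(\pi^sH_{f^np})^{-1}(\pi^sx_n),\qquad y_N:=H(P^{N-n}v)\quad(N\ge n).$$
Both $(x_N)$ and $(y_N)$ are orbits of $F$, and $\pi^sx_n=\pi^sy_n$.
By~\eqref{inv} and~\eqref{contr}, $\nm{y_N}\le3e^{-\gamma N}$. We claim that the two
orbits coincide.

Let $w_N:=x_N-y_N$ and $\sigma:=\sup_{N\ge n}e^{\gamma N}\nm{w_N}\le4$. Then
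$w_{N+1}=Aw_N+b_N$ with $b_N:=g(x_N)-g(y_N)$. Lemma~\ref{norms}(c) and Cauchy's
estimate give
$$\nm{b_N}\le Ce^{-\gamma N}\nm{w_N}\le C\sigma e^{-2\gamma N}.$$
The exponents with $j>l$ are nonnegative, so~\eqref{reg} and Lemma~\ref{norms}(a)
give
\begin{equation}\label{cu}
 \nm{A^{N-m}\pi^{cu}}\le Ce^{\gamma m/2}\quad\text{on }TM_{f^mp},
 \qquad0\le N\le m.
\end{equation}
In particular $A^{N-m}\pi^{cu}w_m\to0$ as $m\to\infty$. Solve the recursion for
$\pi^sw_N$ forward from $\pi^sw_n=0$, and for $\pi^{cu}w_N$ backward from infinity:
$$w_N=\sum_{n\le m<N}A^{N-1-m}\pi^sb_m-\sum_{m\ge N}A^{N-1-m}\pi^{cu}b_m .$$
In both sums the operator applied to $b_m$ has norm at most
$Ce^{-\gamma(N-m)+\gamma m/2}$. For the first sum this follows from
$\nm{A|E^s}\le\theta^2\le e^{-\gamma}$, and for the second from~\eqref{cu}. Hence
$$\sigma\le C\sigma\sum_{m\ge n}e^{-\gamma m/2},$$
which forces $\sigma=0$ when $n$ is large. So $f^nx=\chi(H(v))$, that is,
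$x=\Phi_p\bigl((P^n_p)^{-1}v\bigr)$.

\subsection*{Conclusion}
We have shown that $\Phi_p$ is an injective holomorphic immersion of $E^s_p$ with
image $W^s_p$. This proves Theorem~\ref{main}, and $\Psi_p:=\Phi_p^{-1}$ satisfies
(3) and (4).

The complex structure so obtained on $W^s_p$ is the one given by Pesin's theorem.
Indeed, in the latter each point of $W^s_p$ has a neighborhood on
which~\eqref{rate} holds with fixed $\gamma$ and $N_0$. Our choice of $n$ depended
only on $p$, $\gamma$ and $N_0$. On that neighborhood, therefore,
$$\Psi_p=(P^n_p)^{-1}\circ(\pi^sH_{f^np})^{-1}\circ\pi^s\circ\chi_{f^np}^{-1}\circ f^n.$$
So $\Psi_p$ is a holomorphic bijection, hence biholomorphic, for that structure as
well.

Finally, $P$ and $(p,v)\mapsto(p,\Phi_p(v))$ are injective Borel maps on $E^s$. By
the Lusin--Souslin theorem~\cite[\S15.A]{kechris}, an injective Borel map between
standard Borel spaces has Borel image and Borel inverse. So $\cw^s$ is a Borel set
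and $\Psi$ and $P$ are Borel isomorphisms. Theorem~\ref{conj} is proved.\qed

\subsection*{Final remarks}
The supplementary properties noted in~\cite{jv} also follow. By~\eqref{low}, the
degree of $P_p$ is at most $\lambda_1/\lambda_l$, a bound that is constant along
orbits. Near $p$ in $W^s_p$ we have
$\Psi_p=(\pi^sH_p)^{-1}\circ\pi^s\circ\chi_p^{-1}$. The maps $P_p$, $H_p$ and
$(\pi^sH_p)^{-1}$ are uniformly bounded on $\frac14B_p$. By Lemma~\ref{norms}(a)
and Cauchy's inequalities, their homogeneous parts of degree $m$ have norm at most
$(CG(p))^m$ in the original metric. For each $\delta>0$, the tempered function $G$
is bounded by $\sup_ke^{-\delta|k|}G(f^kp)$, which changes by a factor of at most
$e^\delta$ under $f$. So these maps are slowly varying in the sense of~\cite{jv}.

The polynomials constructed in~\cite{jv,bdm} contain only terms with
$\alpha\cdot\lambda=\lambda_j$. Theorem~\ref{conj} does not ask for this, but it
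can be arranged. In the definition of $X$, fix also the set of these resonant
pairs, and require $\alpha\cdot\lambda-\lambda_j\ge2\epsilon(|\alpha|+1)$ for the
other low pairs. Let $\Pi$ project onto the resonant types only. On each of the
finitely many other low types $S$ is invertible with $\nm{S^{-1}}\le\theta$. So
$I-L$ still has an inverse of norm at most $C$, and the rest of the proof is
unchanged.

\begin{thebibliography}{99}

\bibitem{aam} M.~Abate, A.~Abbondandolo and P.~Majer,
 \emph{Stable manifolds for holomorphic automorphisms},
 J. Reine Angew. Math. \textbf{690} (2014); arXiv:1104.4561.

\bibitem{bp} L.~Barreira and Ya.~Pesin,
 \emph{Nonuniform hyperbolicity}, Cambridge University Press, 2007.

\bibitem{bv} S.~Bera and K.~Verma,
 \emph{Uniform non-autonomous basins of attraction},
 Invent. Math. \textbf{238} (2024).

\bibitem{bhr} J.~B. van den Berg, W.~Hetebrij and B.~Rink,
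 \emph{The parameterization method for center manifolds}, arXiv:1905.00264.

\bibitem{bdm} F.~Berteloot, C.~Dupont and L.~Molino,
 \emph{Normalization of bundle holomorphic contractions and applications to
 dynamics}, Ann. Inst. Fourier \textbf{58} (2008), 2137--2168.

\bibitem{cfl} X.~Cabr\'e, E.~Fontich and R.~de la Llave,
 \emph{The parameterization method for invariant manifolds~I},
 Indiana Univ. Math. J. \textbf{52} (2003), 283--328.

\bibitem{gk} M.~Guysinsky and A.~Katok,
 \emph{Normal forms and invariant geometric structures for dynamical systems with
 invariant contracting foliations}, Math. Res. Lett. \textbf{5} (1998), 149--163.

\bibitem{jv} M.~Jonsson and D.~Varolin,
 \emph{Stable manifolds of holomorphic diffeomorphisms},
 Invent. Math. \textbf{149} (2002), 409--430. Section numbers refer to the arXiv
 version.

\bibitem{ks} B.~Kalinin and V.~Sadovskaya,
 \emph{Normal forms for non-uniform contractions},
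 J. Mod. Dyn. \textbf{11} (2017); arXiv:1604.03963.

\bibitem{kechris} A.~S. Kechris,
 \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{meyer} K.~R. Meyer,
 \emph{The implicit function theorem and analytic differential equations},
 Dynamical Systems---Warwick 1974, Lecture Notes in Math. \textbf{468},
 Springer, 1975.

\bibitem{oseledec} V.~I. Oseledec,
 \emph{A multiplicative ergodic theorem},
 Trans. Moscow Math. Soc. \textbf{19} (1968), 197--231.

\bibitem{pesin} Ya.~B. Pesin,
 \emph{Families of invariant manifolds corresponding to nonzero characteristic
 exponents}, Math. USSR-Izv. \textbf{10} (1976), 1261--1305.

\bibitem{rr} J.-P. Rosay and W.~Rudin,
 \emph{Holomorphic maps from $\C^n$ to $\C^n$},
 Trans. Amer. Math. Soc. \textbf{310} (1988), 47--86.

\bibitem{st} S.~Sternberg,
 \emph{Local contractions and a theorem of Poincar\'e},
 Amer. J. Math. \textbf{79} (1957), 809--824.

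\bibitem{ts} M.~Tsujii,
 \emph{Non-stationary normal coordinates on neighborhoods of Pesin stable
 manifolds}, arXiv:2602.05188.

\end{thebibliography}

\end{document}
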